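\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage[margin=1.125in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Zba}{\overline{Z}}
\newcommand{\Wba}{\overline{W}}
\newcommand{\Xba}{\overline{X}}
\newcommand{\Yba}{\overline{Y}}
\newcommand{\II}{I\!I}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Totally umbilic semi-isometric CR immersions]
{An elementary proof of the linearity of totally umbilic semi-isometric CR immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Son's theorem that a totally umbilic semi-isometric CR
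immersion of a complete pseudohermitian manifold into $\C^N$ is a linear embedding
of a sphere. A single commutator identity locates the center of the sphere, and a
covering argument finishes the proof. No curvature or eigenvalue estimate is used,
and dimension three needs no separate treatment. As applications of the method, we
obtain a version without completeness and recover the linearity of CR immersions
into spheres with vanishing CR second fundamental form.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M^{2n+1},\theta)$, $n\geq 1$, be a connected strictly pseudoconvex
pseudohermitian manifold, and give $\C^N$ the K\"ahler form
$\omega=i\sum_j dz_j\wedge d\bar z_j$. Following Son \cite{son}, a smooth CR
immersion $F\colon M\to\C^N$ is called \emph{semi-isometric} if
\[
  d\theta=F^{\ast}\omega .
\]
Its second fundamental form $\II$ is the difference between the flat connection of
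$\C^N$ and the Tanaka--Webster connection $\nabla$ of $\theta$. We regard $F$ as a
vector-valued function, so that for $(1,0)$-vector fields $Z$ and $W$ on $M$,
\[
  \II(Z,W)=ZWF-(\nabla_ZW)F .
\]
The immersion is \emph{totally (pseudohermitian) umbilic} if $\II(Z,W)=0$ for all
such $Z$ and $W$. The model is the unit sphere $\Sph^{2n+1}\subset\C^{n+1}$ with
the contact form $\Theta=i\sum_j z_j\,d\bar z_j$.

The purpose of this paper is to give an elementary proof of the following
linearity theorem.

\begin{thm}[Son {\cite[Theorem 1.2]{son}}]\label{thm:global}
Let $F\colon (M^{2n+1},\theta)\to\C^N$ be a totally umbilic semi-isometric CR
immersion. If $(M,\theta)$ is complete, then there is a CR diffeomorphism
$\varphi\colon\Sph^{2n+1}\to M$ such that
\[
  F(\varphi(z))=a+r\,Uz,\qquad \varphi^{\ast}\theta=r^2\Theta,
\]
for some $a\in\C^N$, some $r>0$, and some linear isometry
$U\colon\C^{n+1}\to\C^N$.
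\end{thm}

The hypotheses are invariant under translations of $\C^N$, so the word ``linear''
in \cite{son} is to be read as allowing the constant term $a$.

The proof in \cite{son} is spectral. Equations of Gau\ss{} and Codazzi--Mainardi
type show that the torsion vanishes and the Ricci tensor is a positive constant
multiple of the Levi form. Myers' theorem then makes $M$ compact. The lower bound
\cite{ccy,lsw} and the upper bound \cite{ls} for the first positive eigenvalue of
the Kohn Laplacian turn out to coincide, and the Obata-type theorem of \cite{lsw}
identifies $M$ with the sphere. Finally, $F$ is determined from the first
eigenspace of the sphere and the holomorphic extension of CR functions.

We shall instead integrate the umbilicity condition directly. Put
\[
  V_p:=\{ZF\colon Z\in T^{1,0}_pM\}\subset\C^N,\qquad p\in M .
\]
Since $\nabla$ preserves $T^{1,0}M$, a totally umbilic immersion satisfies
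\begin{equation}\label{e:umb}
  ZWF \text{ is a section of } V \text{ for all $(1,0)$-vector fields } Z,W .
\end{equation}
This is our only use of the Tanaka--Webster connection. Theorem~\ref{thm:global}
follows in a few lines from the next result, in which completeness is not assumed.

\begin{thm}\label{thm:local}
Let $F\colon (M^{2n+1},\theta)\to\C^N$ be a semi-isometric CR immersion satisfying
\eqref{e:umb}. Then there is a local CR diffeomorphism $f\colon M\to\Sph^{2n+1}$
such that
\[
  F=a+r\,Uf,\qquad \theta=r^2f^{\ast}\Theta,
\]
for some $a\in\C^N$, some $r>0$, and some linear isometry
$U\colon\C^{n+1}\to\C^N$.
\end{thm}

Our plan is the classical one for totally umbilical submanifolds of a real
euclidean space (see, e.g., \cite[Chapter 7]{spivak}): if $H$ is the mean
curvature vector, one shows that the center $F+H/|H|^2$ is constant and that the
tangent space and $H$ span a fixed subspace. The point is that it suffices to
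differentiate along the contact distribution, where everything needed comes from
applying a double commutator $[Z,[\Zba,Z]]$ to $F$. The resulting identity
\eqref{e:key} is a connection-free form of the umbilic case of Son's
Codazzi--Mainardi equation. The properties of $H$ in Lemma~\ref{lem:basic}, and
the fact that $H$ is parallel in the normal bundle along the contact distribution
and has constant length, are also found in \cite[\S2 and Lemma 6.1]{son}. We prove
all of them from the definitions. The only nontrivial outside result in the proof
of Theorem~\ref{thm:global} is that a local isometry from a complete Riemannian
manifold is a covering.

Among earlier results, the closest to Theorem~\ref{thm:local} that we know is due
to Chiu \cite[Theorem D(ii)]{chiu}. He shows by moving frames that a completely
non-vertical submanifold of the Heisenberg group with CR codimension one and
vanishing second fundamental form is a piece of a sphere. After projecting along
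the center of the group, this corresponds to the case $N=n+1$. A related condition
on the Riemannian second fundamental form was studied by Djori\'c and Okumura
\cite{do}.

Because Theorem~\ref{thm:local} is local, it applies at once to immersions into
spheres.

\begin{cor}[\cite{ehz,jy,son}]\label{cor:sphere}
Let $M^{2n+1}$, $n\geq1$, be a connected strictly pseudoconvex CR manifold and
$\phi\colon M\to\Sph^{2N-1}$ a smooth CR immersion with vanishing CR second
fundamental form. Then there are a local CR diffeomorphism
$f\colon M\to\Sph^{2n+1}$ and a CR automorphism $\psi$ of $\Sph^{2N-1}$ such that
$\psi\circ\phi=(f,0)$. In particular, $M$ is locally spherical.
\end{cor}

For $n\geq 2$, sphericity is due to Ebenfelt, Huang, and Zaitsev \cite{ehz}, and
linearity to Ji and Yuan \cite{jy}, who rely on Huang's work \cite{huang}. See
also \cite[Theorem 2.2]{ehz}, where a degenerate immersion is confined to a complex
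plane by means of the Chern--Moser connection. The proof for all $n\geq1$ in
\cite[Corollary 1.3]{son} goes through Theorem~\ref{thm:global} and
Forstneri\v{c}'s rationality theorem, and in dimension three it also uses Cartan's
flatness criterion. None of these is needed here.

In Section~\ref{sec:prelim} we fix notation and record three formulas valid for
every semi-isometric immersion. Section~\ref{sec:linear} contains the proofs of
Theorems~\ref{thm:global} and~\ref{thm:local} and of Corollary~\ref{cor:sphere}.
Section~\ref{sec:examples} illustrates the role of the hypotheses.

\section{Semi-isometric CR immersions and the mean curvature vector}
\label{sec:prelim}

\subsection{Notation}
All objects are smooth. The letters $Z,W$ denote local sections of $T^{1,0}M$, and
$X,Y$ denote local complex vector fields. We call $X$ \emph{horizontal} if
$\theta(X)=0$, that is, if $X$ has the form $Z+\Wba$. We use the convention
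\[
  d\theta(X,Y)=X\theta(Y)-Y\theta(X)-\theta([X,Y]).
\]
Strict pseudoconvexity means that $-i\,d\theta(Z,\Zba)>0$ for $Z\neq0$. The Reeb
field $T$ is the real vector field with $\theta(T)=1$ and $d\theta(T,\cdot)=0$.
The adapted Riemannian metric $g_\theta$ equals $d\theta(\cdot,J\cdot)$ on
$\ker\theta$ and has $T$ as a unit normal to $\ker\theta$. Completeness of
$(M,\theta)$ means completeness of $g_\theta$.

A function annihilated by all horizontal fields is also annihilated by
$[Z,\Zba]$, which is not horizontal where $Z\ne0$. As $M$ is connected, we have:
\begin{equation}\label{e:const}
  \text{if $Xu=0$ for every real horizontal $X$, then $u$ is constant.}
\end{equation}

On $\C^N$ we write $\langle u,v\rangle=\sum_j u_j\bar v_j$. Vector fields act
componentwise on $\C^N$-valued functions, and
\[
  X\langle u,v\rangle=\langle Xu,v\rangle+\langle u,\Xba v\rangle .
\]

\subsection{The mean curvature vector}
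Let $F\colon(M,\theta)\to\C^N$ be a semi-isometric CR immersion. Being CR means
that $\Zba F=0$ for all $Z$. Hence $d\theta=F^{\ast}\omega$ gives
\begin{equation}\label{e:levi}
  d\theta(Z,Y)=i\langle ZF,\Yba F\rangle\qquad\text{for all } Z \text{ and } Y .
\end{equation}
Taking $Y=\Zba$, we see that $Z\mapsto ZF$ is injective. Thus $V$ is a rank $n$
subbundle of $M\times\C^N$, and its sections are the functions $ZF$. We define
\[
  H:=i\,TF\colon M\to\C^N .
\]
(This is the $(1,0)$-mean curvature vector of \cite{son}, but we need only the
definition just given.) Since $F$ is an immersion, $H$ has no zeros. Taking $Y=T$
in \eqref{e:levi} gives
\[
  H\perp V .
\]
From now on, $u\equiv v$ means that $u-v$ is a section of $V$. Since
$X-\theta(X)T$ is horizontal, every vector field $X$ satisfies
\begin{equation}\label{e:dF}
  XF\equiv-i\,\theta(X)H .
\end{equation}

\begin{lem}\label{lem:basic}
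For all $(1,0)$-vector fields $Z$ and $W$, the following hold.
\begin{enumerate}[\upshape(i)]
\item $[Z,Y]F\equiv-\langle ZF,\Yba F\rangle H$ whenever $\theta(Y)$ is constant.
\item $\Wba v\equiv\langle v,WF\rangle H$ for every section $v$ of $V$.
\item $\Wba H\equiv0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\theta(Y)$ is constant, then
$\theta([Z,Y])=-d\theta(Z,Y)=-i\langle ZF,\Yba F\rangle$, and (i) follows from
\eqref{e:dF}. For (ii), write $v=ZF$. Then $\Wba v=-[Z,\Wba]F$, and (i) applies.
For (iii), note that $\Wba H=i[\Wba,T]F$ and
$\theta([\Wba,T])=-d\theta(\Wba,T)=0$, and use \eqref{e:dF} again.
\end{proof}

\section{The linearity theorem and CR immersions into spheres}\label{sec:linear}

We begin by showing that $H$ varies along the contact distribution exactly as it
does on a round sphere.

\begin{prop}\label{prop:wein}
Let $F$ be a semi-isometric CR immersion satisfying \eqref{e:umb}. Then for every
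horizontal $X$ and every section $v$ of $V$,
\begin{equation}\label{e:wein}
  Xv\equiv\langle v,\Xba F\rangle H,\qquad XH=-|H|^2\,XF .
\end{equation}
\end{prop}

\begin{proof}
Condition \eqref{e:umb} says that $Zv\equiv0$. Together with
Lemma~\ref{lem:basic}(ii), this gives the first formula.

Next we show that $ZH\equiv0$. By linearity in $Z$, we may assume that $|ZF|=1$.
Put $L:=[\Zba,Z]$. Then
\[
  \overline{L}=-L,\qquad \theta(L)=d\theta(Z,\Zba)=i,\qquad LF=\Zba ZF\equiv H .
\]
Since $LF-H$ is a section of $V$, \eqref{e:umb} gives $ZLF\equiv ZH$. Moreover,
\[
  [Z,L]F=ZLF-\Zba ZZF+Z\Zba ZF=2\,ZLF-\Zba ZZF .
\]
Apply Lemma~\ref{lem:basic}(i) with $Y=L$, and Lemma~\ref{lem:basic}(ii) with
$v=ZZF$, which is a section of $V$ by \eqref{e:umb}. We obtain
\begin{equation}\label{e:key}
\begin{aligned}
  2\,ZH\equiv[Z,L]F+\Zba(ZZF)
  &\equiv\bigl(\langle ZF,\Zba ZF\rangle+\langle ZZF,ZF\rangle\bigr)H\\
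  &=\bigl(Z|ZF|^2\bigr)H=0 .
\end{aligned}
\end{equation}

By \eqref{e:key} and Lemma~\ref{lem:basic}(iii), $XH$ is a section of $V$ for
every horizontal $X$, and so is $XF$. Differentiating $\langle H,v\rangle=0$ and
using the first formula of \eqref{e:wein} for $\Xba$, we get
\[
  0=\langle XH,v\rangle+\langle H,\Xba v\rangle
   =\bigl\langle XH+|H|^2XF,\;v\bigr\rangle .
\]
As $v$ is an arbitrary section of $V$, the second formula follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $X$ be real and horizontal. We combine \eqref{e:wein} with \eqref{e:const}
three times.

First, $XH$ lies in $V$, so $X|H|^2=2\Re\langle XH,H\rangle=0$. Hence $|H|=1/r$
for a constant $r>0$.

Second, $X(F+r^2H)=0$. Hence $a:=F+r^2H$ is constant.

Third, $X$ maps sections of $E:=V\oplus\C H$ to sections of $E$. By the product
rule, it then maps sections of $E^{\perp}$ to sections of $E^{\perp}$. So $X$
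commutes with the orthogonal projection $P$ onto $E$, which means that the
matrix-valued function $P$ satisfies $XP=0$. Hence $E$ is a fixed subspace of
$\C^N$ of dimension $n+1$.

Choose a linear isometry $U$ of $\C^{n+1}$ onto $E$. The vector $F-a=-r^2H$ lies
in $E$ and has length $r$, so $F=a+r\,Uf$ for a CR immersion
$f\colon M\to\Sph^{2n+1}$. The dimensions being equal, $f$ is a local CR
diffeomorphism. Finally, for any real vector $Y$, \eqref{e:dF} gives
\[
  (f^{\ast}\Theta)(Y)=i\langle f,Yf\rangle=-i\langle H,YF\rangle
  =|H|^2\,\theta(Y)=r^{-2}\theta(Y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
As noted in the introduction, $F$ satisfies \eqref{e:umb}. Let $f$ be the map given
by Theorem~\ref{thm:local}. It is a local CR diffeomorphism that pulls $r^2\Theta$
back to $\theta$, so it is a local isometry from $(M,g_\theta)$ to
$(\Sph^{2n+1},g_{r^2\Theta})$. A local isometry between connected Riemannian
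manifolds whose source is complete is a covering map
\cite[Chapter IV, Theorem 4.6]{kn}. Since $n\geq1$, the sphere $\Sph^{2n+1}$ is
simply connected, and therefore $f$ is a diffeomorphism. Take $\varphi:=f^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
Regard $\phi$ as a map into $\C^N$, and let $\theta$ be the pull-back of the
standard contact form of $\Sph^{2N-1}$. Then $\theta$ annihilates
$T^{1,0}M\oplus T^{0,1}M$ and $d\theta=\phi^{\ast}\omega$. For $Z\neq0$ we have
$i\,\theta([Z,\Zba])=-i\,d\theta(Z,\Zba)=|Z\phi|^2>0$. Thus $\theta$ is a
pseudohermitian structure for which $\phi$ is semi-isometric.

We use the extrinsic definition of the CR second fundamental form in
\cite[\S2]{ehz}, which agrees with the definition by Tanaka--Webster connections
\cite[\S4]{ehz}. For the target $\Sph^{2N-1}$, its vanishing says that $ZW\phi$ is
a section of $V+\C\phi$ for all $Z,W$. Applying $W$ and then $Z$ to $|\phi|^2=1$
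shows that both $V$ and $ZW\phi$ are orthogonal to $\phi$. Hence \eqref{e:umb}
holds, and Theorem~\ref{thm:local} gives $\phi=a+r\,Uf$.

Now $1=|a|^2+r^2+2r\Re\langle z,U^{\ast}a\rangle$ for all $z$ in the open subset
$f(M)$ of $\Sph^{2n+1}$. Such a set lies in no real affine hyperplane, so
$U^{\ast}a=0$ and $r^2=1-|a|^2$. Let $P_a$ be the orthogonal projection onto
$\C a$. The standard automorphism of the ball \cite[\S2.2]{rudin},
\[
  \psi_a(\zeta)=\frac{a-P_a\zeta-r(\zeta-P_a\zeta)}{1-\langle\zeta,a\rangle},
\]
then satisfies $\psi_a\circ\phi=-Uf$. Composing $\psi_a$ with a unitary map that
sends $-Uz$ to $(z,0)$ gives $\psi$.
\end{proof}

\section{Two examples}\label{sec:examples}

The proof of Theorem~\ref{thm:global} uses completeness only in the covering
argument, and it uses the assumption that $F$ is an immersion only to know that
$H\neq0$. Neither assumption can be dropped.

\begin{example}
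Let $M$ be the universal cover of $\Sph^{2n+1}\setminus\{z_1=0\}$, let $F$ be the
covering map followed by the inclusion in $\C^{n+1}$, and let
$\theta=F^{\ast}\Theta$. Then $F$ is a totally umbilic semi-isometric CR immersion,
but it is infinite-to-one. So the map $f$ in Theorem~\ref{thm:local} need not be
injective.
\end{example}

\begin{example}
Let $M=\C^n\times\mathbb{R}$ be the Heisenberg group, with
\[
  \theta=dt+\frac i2\sum_j(z_j\,d\bar z_j-\bar z_j\,dz_j).
\]
It is complete because $g_\theta$ is left-invariant. The CR map $F(z,t)=z$
satisfies $d\theta=F^{\ast}\omega$, and \eqref{e:umb} holds because $V=\C^n$. Here
$H=0$, and the image is all of $\C^n$.
\end{example}

\end{document}
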